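# Optimal regularity of capillary surfaces at an obstacle, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Philippis, Fusco and Morini studied capillary droplets in a half-space of $\mathbb R^N$ whose wet region is confined to a $C^{1,1}$ domain $O$ of the wall. They proved $C^{1,\tau}$ regularity up to the wall for $\tau<1/2$, outside a singular set of dimension at most $N-4$. We prove that, in every dimension, the boundary of $O$ contains no singular point and the surface is $C^{1,1/2}$ near it. The exponent is optimal for every Young angle. The theorem also holds for anisotropic energies, curved walls and variable adhesion coefficients.

## 1. Introduction

### Setting

Let $N=n+1\ge3$. Let $\Omega\subset\mathbb R^N$ be open with $C^{1,1}$ boundary, and let $O\subset\partial\Omega$ be relatively open and of class $C^{1,1}$. The relative boundary $\Gamma$ of $O$ is the *obstacle*, and $D=\partial\Omega\setminus\overline O$ is the dry part of the wall. Near a point of $\Gamma$, a $C^{1,1}$ diffeomorphism transforms these sets into
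$$\Omega=H:=\{x_1>0\},\quad O=\{x_1=0,\ x_N<0\},\quad \Gamma=\{x_1=x_N=0\},\quad D=\{x_1=0,\ x_N>0\}.\tag{1}$$

As in [DM1], $\mathcal E(\lambda,\ell)$ is the class of integrands $\Phi(x,\nu)$ that are convex and positively one-homogeneous in $\nu$ and satisfy, for $|\nu|=1$ and $e\perp\nu$,
$$\lambda^{-1}\le\Phi\le\lambda,\qquad |\nabla\Phi|+|\nabla^2\Phi|+\operatorname{Lip}_{\mathbb S^n}\nabla^2\Phi(x,\cdot)\le\lambda,\qquad \nabla^2\Phi\,e\cdot e\ge\lambda^{-1}|e|^2,$$
$$|\Phi(x,\nu)-\Phi(y,\nu)|+|\nabla\Phi(x,\nu)-\nabla\Phi(y,\nu)|\le\ell|x-y|.$$
Derivatives of integrands are taken in $\nu$. We do not assume that $\Phi$ is even.

A set $E$ of locally finite perimeter is identified with its set $E^{(1)}$ of points of density one. Its outer normal is $\nu_E$, and $\Phi(E;V)=\int_{V\cap\partial^*E}\Phi(x,\nu_E)\,d\mathcal H^n$.

Fix $\Phi\in\mathcal E(\lambda,\ell)$ and a Lipschitz function $\sigma$ with $-\Phi(x,-\nu_\Omega)<\sigma<\Phi(x,\nu_\Omega)$ on $\overline O$. For $E\subset\Omega$ put
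$$\mathcal F(E;V)=\Phi(E;V\setminus\overline O)+\int_{V\cap O\cap\partial^*E}\sigma\,d\mathcal H^n .$$
We call $E$ a *relaxed minimizer* in an open set $U$ if, for some $\Lambda\ge0$ and $r_0>0$,
$$\mathcal F(E;B)\le\mathcal F(F;B)+\Lambda|E\Delta F|\tag{2}$$
whenever $B\Subset U$ is a ball of radius at most $r_0$, $F\subset\Omega$ and $E\Delta F\Subset B$. We call $E$ a *constrained minimizer* if $\mathcal H^n(\partial^*E\cap D)=0$ and (2) holds for competitors with the same property.

For $\Omega=H$, $\Phi=|\nu|$ and constant $\sigma$, constrained minimizers are the $(\Lambda,r_0)$-minimizers with obstacle of [DFM]. The free surface is
$$M=\overline{\partial E\setminus\overline O}.$$
For a constrained minimizer it equals $\overline{\partial E\cap\Omega}$.

### Previous results

To my knowledge, the best result at the obstacle is that of De Philippis, Fusco and Morini [DFM, Theorem 1.4]. It treats $\Omega=H$, $\Phi=|\nu|$ and constant $\sigma$. It states that $M$ is $C^{1,\tau}$ at the wall for every $\tau<1/2$, outside a closed set of dimension at most $N-4$, which is empty for $N=3$. For $N\ge4$ this set is allowed to meet $\Gamma$.

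Inside $O$ the obstacle plays no role. There the singular set has zero $\mathcal H^{N-3}$ measure, by De Philippis and Maggi [DM1, DM2]. For $\Phi=|\nu|$ it has dimension at most $N-5$, by Chodosh, Edelen and Li [CEL], with better bounds for some angles. Singular points do occur inside $O$ in high dimensions; see Firester, Tsiamis and Wang [FTW].

The exponent $1/2$ is known in several related problems:

- the linear Signorini problem [AC];
- minimal graphs over a flat thin obstacle [FS], and more generally energies $\int h(|\nabla u|)$ with zero obstacle [AAS];
- two-dimensional parametrized surfaces with a free boundary (Hildebrandt–Nitsche and Müller; see [Mu]);
- the one-phase problem at a fixed boundary [CS].

These results do not cover (2).

### New results

**Theorem 1.** *Let $N\ge3$ and let $E$ be a constrained or relaxed minimizer in $U$.*

*(a) Near every point $x_0\in\overline E\cap\Gamma\cap U$, the set $M$ is a $C^{1,1/2}$ hypersurface with boundary, and $x_0\in\partial M\subset\overline O$. In this neighbourhood,*
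$$\nabla\Phi(x,\nu_E)\cdot\nu_\Omega\ge\sigma\ \text{ on }\partial M,\quad\text{with equality on }\partial M\cap O.$$

*(b) If this inequality is strict at $x_0$, then near $x_0$ we have $\partial M=\Gamma$, and $M$ is $C^{1,\tau}$ for all $\tau<1$.*

*(c) Near every point of $\overline E\cap D\cap U$, the set $M$ is a $C^{1,1/2}$ hypersurface without boundary, tangent to the wall at that point.*

**Theorem 2.** *For every $N\ge3$ and $\sigma\in(-1,1)$, in the geometry (1) with $\Phi=|\nu|$, there is a constrained minimizer in a ball about $0$, with $\Lambda=0$, whose contact line is not $C^{1,\tau}$ at $0$ for any $\tau>1/2$.*

Let $\Sigma$ be the relatively closed set of points of $M\cap U$ near which $M$ is not a $C^{1,1/2}$ hypersurface, with or without boundary.

**Corollary 3.** *We have $\Sigma\cap\partial\Omega\subset O$ and $\mathcal H^{N-3}(\Sigma\cap\partial\Omega)=0$. If $\Phi=|\nu|$, then $\Sigma=\emptyset$ for $N\le4$ and $\dim_{\mathcal H}\Sigma\le N-5$ for $N\ge5$.*

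Theorem 1 improves [DFM] in three ways. It removes the singular set from the obstacle in all dimensions. It reaches the optimal exponent, which is new already for $N=3$. It also covers curved walls and general elliptic integrands, for which the usual monotonicity formula is unavailable.

The estimates inside $O$ used in Corollary 3 are those of [DM2, CEL], and we do not improve them. Theorem 1 shows that they account for all singular points on the wall.

### Method

We classify blow-ups at $\Gamma$ using wedges and a Hopf lemma. This idea goes back to Hardt's work on the Plateau problem [H] and is also used in [DM1]. A Liouville theorem and a barrier argument then give $C^1$ regularity by compactness. The distinction between the Young angle and larger angles comes from [DFM], which builds on [FRS].

For the last step we compare with the linear Signorini problem, in the spirit of [RS]. We then pass from all exponents below $1/2$ to $1/2$ with a variant of Almgren's frequency, following the strategy of [CS]. No theorem of [DFM] is used in the proof.

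## 2. Preliminaries

We use standard facts on sets of finite perimeter [Ma] and the following two results.

**Fact A (ε-regularity).** *Let either $\mathcal A=\mathbb R^N$, or $\mathcal A=H$ and $\bar x\in\partial H$. Let $B$ be a ball centred at $\bar x$. Let $\nu$ be a unit vector, with $\nu\ne\pm e_1$ if $\mathcal A=H$. Suppose that $\Psi_k\in\mathcal E(\lambda,\ell_k)$, $E_k\subset\mathcal A$, and*
$$\Psi_k(E_k;B\cap\mathcal A)\le\Psi_k(F;B\cap\mathcal A)+\Lambda_k|E_k\Delta F|\qquad\text{for }F\subset\mathcal A,\ E_k\Delta F\Subset B.$$
*Suppose that $\Lambda_k+\ell_k\to0$ and $E_k\to\mathcal A\cap\{(x-\bar x)\cdot\nu<0\}$ in $L^1(B)$. Then, in a fixed smaller concentric ball and for large $k$, $\overline{\partial E_k\cap\mathcal A}$ is a $C^{1,1/2}$ hypersurface (with boundary on $\partial H$ if $\mathcal A=H$), and its normal converges uniformly to $\nu$.*

This is the sequential form of the usual statement. The excess tends to zero by the compactness theorem [DM1, Theorem 2.9]. Small excess gives uniform $C^{1,1/2}$ bounds, by [DM1, Theorem 3.1] at the wall and by the classical interior theory (see [DS]).

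**Fact B** ([AC]; see also [PSU, Chapter 9]). *Let $B_r^+=B_r\cap\{x_1>0\}\subset\mathbb R^n$. Let $w\in H^1(B_1^+)$ be a weak solution of $\Delta w=0$, with $w\ge0$, $\partial_1w\le0$ and $w\,\partial_1w=0$ on $\{x_1=0\}$. Then $\|w\|_{C^{1,1/2}(B_{1/2}^+)}\le C\|w\|_{L^2(B_1^+)}$.*

### Reduction to a model problem

Under an orientation-preserving $C^{1,1}$ change of variables $x=g(y)$, the integrand becomes $\Phi(g(y),\operatorname{cof}Dg(y)\,\nu)$, and $\sigma$ is multiplied by the tangential Jacobian. The hypotheses and conclusions of Theorem 1 are preserved. We may therefore assume (1), with $x_0=0$.

Following [DM1, Section 6], we absorb $\sigma$ into the integrand. Extend $\sigma$ to a Lipschitz function near $0$ and set
$$T(x)=\frac{\sigma^+(x)}{\Phi(x,-e_1)}\nabla\Phi(x,-e_1)+\frac{\sigma^-(x)}{\Phi(x,e_1)}\nabla\Phi(x,e_1),\qquad \Psi(x,\nu)=\Phi(x,\nu)-T(x)\cdot\nu .$$
The field $T$ is Lipschitz and $-T\cdot e_1=\sigma$. The strict bounds on $\sigma$ give $\Psi\ge c\Phi$ near $0$. We extend $\Psi$ to all $x$ by projecting $x$ onto a small closed ball. Then $\Psi\in\mathcal E(\lambda,\ell)$, with new constants. Put
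$$J(E;V)=\Psi(E;V\setminus\overline O).$$

We have $\mathcal F(E;V)=J(E;V)+\int_{V\cap\partial^*E}T\cdot\nu_E$. By the divergence theorem, (2) holds for $J$ with a larger $\Lambda$. The inequality in Theorem 1(a) becomes $\nabla\Psi(x,\nu_E)\cdot e_1\le0$.

We call $E\subset H$ a *$\Lambda$-minimizer* in $U$ if
$$J(E;V)\le J(F;V)+\Lambda|E\Delta F|\qquad\text{for } F\subset H,\ E\Delta F\Subset V\Subset U.$$
It is a *$\Lambda$-subminimizer* if this is required only for $F\subset E$. A (sub)minimizer is *global* if $\Lambda=0$, $U=\mathbb R^N$ and the integrand, then denoted by $\Psi_0$, does not depend on $x$. We write $\check\Psi(x,\nu)=\Psi(x,-\nu)$, and $\check J$ for the corresponding energy.

### Calibration inequalities

Let $X=\nabla\Psi(x,\zeta(x))$, where $\zeta$ is Lipschitz and nonvanishing. Then $X\cdot\xi\le\Psi(x,\xi)$ for all $\xi$, with equality for positive multiples of $\zeta(x)$.

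Let $F\subset H$, and let $S$ be bounded and of finite perimeter. Apply the divergence theorem on $S$, and use $X\cdot\nu_F\le\Psi(x,\nu_F)$ on $\partial^*S\cap\partial^*F\setminus\overline O$. If $S\subset F$, this gives
$$J(F)-J(F\setminus S)\ge\int_S\operatorname{div}X+\int_{\partial^*S\cap O}X\cdot e_1-\int_{\partial^*S\cap F^{(1)}}\big(\Psi(x,-\nu_S)+X\cdot\nu_S\big).\tag{3}$$
If $S\subset H\setminus F$ and $\overline S\cap D=\emptyset$, it gives
$$J(F)-J(F\cup S)\ge-\int_S\operatorname{div}X-\int_{\partial^*S\cap O}X\cdot e_1-\int_{\partial^*S\cap F^{(0)}\cap H}\big(\Psi(x,\nu_S)-X\cdot\nu_S\big).\tag{4}$$
The energies are computed in a bounded open set containing $\overline S$. In both formulas, the last integral vanishes if $\zeta$ points along the outer normal of the competitor on its newly created boundary. Formula (3) also holds for any $F\subset\mathbb R^N$ when $\overline S\cap\overline O=\emptyset$.

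We record two consequences of (3) with $\zeta=-e_1$.

*Constrained minimizers are $\Lambda$-minimizers* (compare [DFM, Lemma 2.1]). Let $F\subset H$ with $E\Delta F\Subset V$. Choose a Lipschitz function $\chi\ge0$ on $\partial H$, compactly supported in $V$, that vanishes on $O$ and is positive on $D\cap\overline{E\Delta F}$. Then
$$F_\varepsilon=F\cap\{x_1>\varepsilon\chi(x_2,\dots,x_N)\}$$
satisfies the constraint. Formula (3) gives $J(F_\varepsilon)\le J(F)+C\varepsilon$. Now let $\varepsilon\to0$.

*Away from $\overline O$, the restriction $F\subset H$ can be dropped.* If $E\Delta F$ is compactly contained in $U\setminus\overline O$, then (3) with $S=F\setminus H$ gives
$$J(F\cap H)\le J(F)+N\ell\,|F\setminus H|.$$
So $E$ minimizes there among all sets, with constant $\Lambda+N\ell$.

Consequently, Fact A is available with $\mathcal A=\mathbb R^N$ near points of $H\cup D$, and with $\mathcal A=H$ near points of $O$.

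### Compactness and comparison

A sequence $E_k$ is *admissible* if $E_k$ is a $\Lambda_k$-(sub)minimizer in $B_{R_k}$ for an integrand $\Psi_k\in\mathcal E(\lambda,\ell_k)$, where $\Lambda_k+\ell_k\to0$, $R_k\to\infty$, and $\Psi_k\to\Psi_0$ locally uniformly. By the $C^{2,1}$ bound, the first two derivatives of $\Psi_k$ also converge locally uniformly for $\nu\ne0$.

The main example is $(E-y_k)/r_k$, where $\Gamma\ni y_k\to0$, $r_k\to0$ and $\Psi_0=\Psi(0,\cdot)$.

**Lemma 4.** *An admissible sequence of (sub)minimizers has a subsequence converging in $L^1_{\rm loc}$ to a global (sub)minimizer $E$. Along it, every limit of points $x_k\in\overline{E_k}$ lies in $\overline E$. For minimizers, every limit of points $x_k\in\overline{H\setminus E_k}$ lies in $\overline{H\setminus E}\cup\overline D$.*

*Moreover, a global subminimizer $E$ satisfies*
$$|E\cap B_r(x)|\ge c(N,\lambda)\,r^N\qquad\text{for all }x\in\overline E,\ r>0.\tag{5}$$

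*Proof.* Let $E$ be a $\Lambda$-subminimizer and put $m(r)=|E\cap B_r(x)|$. The divergence theorem with the field $e_1$, followed by comparison with $E\setminus B_r(x)$, gives for a.e. $r$
$$P(E\cap B_r(x))\le2P(E\cap B_r(x);H)\le C\big(m'(r)+\Lambda m(r)\big).$$
When $\Lambda r$ is small, this gives $P(E;B_r(x))\le Cr^n$. With the isoperimetric inequality it also gives $m^{n/N}\le Cm'$, and hence (5) at those radii.

If $E$ is a minimizer, then $H\setminus E$ is a minimizer for $\check\Psi$ away from $\overline D$, so it satisfies the same bound there. These estimates give compactness and both assertions about limit points.

It remains to prove minimality of the limit. Let $F\Delta E\Subset B_R$. After passing to a subsequence, choose $s>R$ such that $\partial B_s$ carries no perimeter of the sets involved and $\mathcal H^n((E_k\Delta E)\cap\partial B_s)\to0$.

For minimizers, comparison with $(F\cap B_s)\cup(E_k\setminus B_s)$ gives $J_k(E_k;B_s)\le J_k(F;B_s)+o(1)$. We conclude by lower semicontinuity on the open set $B_s\setminus\overline O$.

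For subminimizers and $F\subset E$, use $F\cap E_k$ in place of $F$ in this comparison. The inequality
$$J_k(F\cap E_k)+J_k(F\cup E_k)\le J_k(F)+J_k(E_k)$$
then gives $J_k(F\cup E_k;B_s)\le J_k(F;B_s)+o(1)$. Since $F\cup E_k\to E$, lower semicontinuity applies again. ∎

A *blow-up* of $E$ is a limit of $E/r_k$ with $r_k\to0$. The family of blow-ups is compact in $L^1_{\rm loc}$ and invariant under dilations. In particular, a blow-up of a blow-up of $E$ is a blow-up of $E$.

**Lemma 5.** *Let $V\Subset U$ be open, let $\phi$ be smooth near $\overline V$ with $\nabla\phi\ne0$, and put $X=\nabla\Psi(x,\nabla\phi)$.*

*(a) Let $E$ be a $\Lambda$-subminimizer in $U$. Suppose that $\operatorname{div}X>\Lambda$ a.e. in $V$, and that $\phi\le0$ on $O\cap V$ and on $\overline E\cap\partial V$. Then $\phi\le0$ on $\overline E\cap V$.*

*(b) Let $E$ be a $\Lambda$-minimizer in $U$. Suppose that $\operatorname{div}X<-\Lambda$ a.e. in $V$, that $X\cdot e_1\le0$ on $O\cap V$, and that $\phi\ge0$ on $D\cap V$ and on $\overline{H\setminus E}\cap\partial V$. Then $\phi\ge0$ on $\overline{H\setminus E}\cap V$.*

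*Proof.* Let $t>0$. In (a), the set $S=E\cap V\cap\{\phi>t\}$ has closure in $V\setminus O$. By subminimality and (3), $\Lambda|S|\ge\int_S\operatorname{div}X$, so $|S|=0$. In (b), argue in the same way using (4) and $S=(H\setminus E)\cap V\cap\{\phi<-t\}$. ∎

To check the hypotheses we use
$$\big|\operatorname{div}X-\operatorname{tr}\big(\nabla^2\Psi(x,\nabla\phi)\,D^2\phi\big)\big|\le N\ell\quad\text{a.e.}\tag{6}$$

## 3. Global minimizers

Write $x''=(x_2,\dots,x_{N-1})$. For $\theta\in[0,\pi]$ set
$$\mathbf t_\theta=\sin\theta\,e_1-\cos\theta\,e_N,\qquad \nu_\theta=\cos\theta\,e_1+\sin\theta\,e_N .$$
Every $x\in\overline H$ has the form $y+\rho\,\mathbf t_\theta$, with $y\in\Gamma$ and $\rho=\operatorname{dist}(x,\Gamma)$. Then
$$x\cdot\nu_\beta=\rho\sin(\theta-\beta),\qquad x\cdot\mathbf t_\beta=\rho\cos(\theta-\beta).$$
For $0<\beta\le\pi$ define the wedge and the half-plane
$$W_\beta=H\cap\{x\cdot\nu_\beta<0\},\qquad P_\beta=\{\rho>0,\ \theta=\beta\}.$$
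The faces of $W_\beta$ are $O$ and $P_\beta$. Note that $W_\pi=H$ and $P_\pi=D$.

The function $g(s)=\Psi_0(se_1+e_N)$ is strictly convex and coercive. Define the *Young angle* $\theta_Y\in(0,\pi)$ by $g'(\cot\theta_Y)=0$. Since $\nabla\Psi_0(\nu_\theta)\cdot e_1=g'(\cot\theta)$ for $0<\theta<\pi$, and $\nabla\Psi_0(-e_1)\cdot e_1=-\Psi_0(-e_1)$, we have
$$\nabla\Psi_0(\nu_{\theta_Y})\cdot e_1=0,\qquad \nabla\Psi_0(\nu_\theta)\cdot e_1<0\quad\text{for }\theta_Y<\theta\le\pi.\tag{7}$$

**Lemma 6 (Hopf alternative).** *Let $G\subset W_\beta$ be a global subminimizer. Then either $P_\beta\subset\overline G$ or $P_\beta\cap\overline G=\emptyset$. In the second case, there is $\beta'<\beta$ such that every blow-up of $G$ lies in $W_{\beta'}$.*

*Proof.* Write $\nu=\nu_\beta$ and $\mathbf t=\mathbf t_\beta$, and let $\Pi$ be the orthogonal projection onto $\nu^\perp$. Suppose that $z\in P_\beta\setminus\overline G$, and put $R=z\cdot\mathbf t=\operatorname{dist}(z,\Gamma)$. Choose $s\in(0,R)$ such that $\overline G$ misses the cylinder $\{|\Pi x-z|\le s,\ |x\cdot\nu|\le s\}$. With $K=n\lambda^2$, define
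$$V=\{s<|\Pi x-z|<R,\ |x\cdot\nu|<s\},\qquad \eta=|\Pi x-z|^{-K}-R^{-K},\qquad \phi=x\cdot\nu+\varepsilon\eta .$$
We check the hypotheses of Lemma 5(a) for small $\varepsilon>0$.

First, on $\overline V$,
$$\operatorname{tr}\big(\nabla^2\Psi_0(\nu)D^2\eta\big)\ge K|\Pi x-z|^{-K-2}\Big(\frac{K+2}{\lambda}-n\lambda\Big)>0.$$
Hence $\operatorname{div}X>0$ by (6).

Second, a point of $\overline G\cap\partial V$ satisfies $x\cdot\nu\le0$, and either $\eta=0$ or $x\cdot\nu=-s$. Hence $\phi\le0$ there.

Third, in $V$ we have $0<R-|\Pi x-z|\le x\cdot\mathbf t$, so $0<\eta\le C\,x\cdot\mathbf t$. On $O$ we have $x\cdot\mathbf t=\rho\cos\beta$. Thus $O\cap V$ is empty unless $\beta<\pi/2$. In that case $\phi\le\rho(-\sin\beta+C\varepsilon)\le0$ on $O\cap V$.

It follows that $\phi\le0$ on $\overline G\cap V$. In particular, $\overline G$ misses the whole disc $P_\beta\cap B_R(z)$. Since this holds for each $z\in P_\beta\setminus\overline G$, that set is both open and closed in $P_\beta$. This proves the dichotomy.

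In the second case take $z=\mathbf t$. If $x\cdot\mathbf t>0$, then $rx\in V$ for small $r$, and
$$\phi(rx)/r\to x\cdot\nu+\varepsilon K\,x\cdot\mathbf t.$$
Both statements are locally uniform in $x$. So every blow-up lies in $W_{\beta'}$ with $\beta'=\beta-\arctan(\varepsilon K)$. ∎

**Lemma 7.** *Let $G\subset W_\beta$ be a global subminimizer with $0\in\overline G$. There are $\gamma\in(0,\beta]$ and a blow-up $G_0$ such that $G_0\subset W_\gamma$ and $P_\gamma\subset\overline{G_0}$. Moreover, $\gamma<\beta$ unless $P_\beta\subset\overline G$.*

*Proof.* All blow-ups satisfy $|G_0\cap B_1|\ge c$, by (5). By compactness there is a least $\gamma>0$ such that some blow-up $G_0$ lies in $W_\gamma$. Lemma 6, applied to $G_0$, forces $P_\gamma\subset\overline{G_0}$. Applied to $G$, it gives the last assertion. ∎

**Lemma 8 (one sheet).** *Let $E\subset W_\beta$ be a global minimizer with $P_\beta\subset\overline E$. Then $E=W_\beta$ and $\beta\ge\theta_Y$.*

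*Proof.* We start with an observation.

(∗) If $G\subset W_\gamma$ is a global subminimizer and $P_\gamma\subset\overline G$, then $\mathcal H^n$-a.e. point of $P_\gamma$ lies in $\partial^*G$, with $\nu_G=\nu_\gamma$.

Indeed, by (5) every point of $P_\gamma$ lies in the essential boundary of $G$, and Federer's theorem applies.

Let $G=W_\beta\setminus E$. By (∗) applied to $E$, the set $G$ has density zero at a.e. point of $P_\beta$. Hence, for every $F\subset G$,
$$J(W_\beta\setminus F;V)=J(W_\beta;V)+\check J(F;V).$$
So $G$ is a global subminimizer for $\check\Psi_0$.

Suppose that $|G|>0$. By Lemma 4, the hypotheses on $E$ pass to limits of dilations of $E$. Replacing $E$ by a limit of $E/R_k$ with $R_k\to\infty$, we may assume that $0\in\overline G$. Replacing $E$ next by a blow-up, we may assume by Lemma 7 that $G\subset W_\gamma$ and $P_\gamma\subset\overline G$ for some $\gamma\in(0,\beta]$.

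Apply (∗) to the disjoint sets $E$ and $G$. It shows that $\gamma<\beta$. It also shows that both faces of the sector $W_\beta\setminus\overline{W_\gamma}\subset E$ belong a.e. to $\partial^*E$, with normals $\nu_\beta$ and $-\nu_\gamma$.

Remove from $E$ the product of the triangle with vertices $0,\mathbf t_\gamma,\mathbf t_\beta$ and the cube $\{x''\in[-R,R]^{N-2}\}$. The energy changes by
$$(2R)^{N-2}\big[\Psi_0(\nu_\beta-\nu_\gamma)-\Psi_0(\nu_\beta)-\Psi_0(-\nu_\gamma)\big]+O(R^{N-3}).$$
Since $0<\beta-\gamma<\pi$, the vectors $\nu_\beta$ and $\nu_\gamma$ are linearly independent. By ellipticity the bracket is negative, which contradicts minimality for large $R$. Thus $E=W_\beta$.

Finally, suppose that $\beta<\theta_Y$, and put $b=\cot\beta>a=\cot\theta_Y$. Remove the prism
$$\{x\in W_\beta:\ x_N+ax_1>a-b,\ x''\in[-R,R]^{N-2}\}.$$
The energy changes by $(2R)^{N-2}(g(a)-g(b))+O(R^{N-3})$. This is negative for large $R$, again a contradiction. ∎

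Lemmas 7 and 8 together give the following.

**Corollary 9.** *If $E\subset W_\beta$ is a global minimizer with $0\in\overline E$, then some blow-up of $E$ is a wedge $W_\gamma$ with $\theta_Y\le\gamma\le\beta$. Moreover, $\gamma<\beta$ unless $E=W_\beta$.*

**Lemma 10 (Liouville theorem).** *A nonempty global minimizer $E\subset W_{\theta_Y}$ equals $H\cap\{x\cdot\nu_{\theta_Y}<c\}$ for some $c\le0$.*

*Proof.* Write $W=W_{\theta_Y}$. We first show that $E$ is a minimizer for the problem without obstacle.

Let $F\subset H$ with $E\Delta F\Subset V$. The constant field $\nabla\Psi_0(\nu_{\theta_Y})$ is tangent to $\partial H$, by (7). Apply the divergence theorem to it on $F\setminus W$, as in (3). This gives the first inequality in
$$\Psi_0(F;V\cap H)\ge\Psi_0(F\cap W;V\cap H)=J(F\cap W;V)\ge J(E;V)=\Psi_0(E;V\cap H).$$
So all dilations of $E$ satisfy the minimality hypothesis of Fact A with $\mathcal A=H$, even in balls that meet $\Gamma$.

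Let $E_\infty$ be a limit of $E/R_k$ with $R_k\to\infty$. It lies in $W$, and $0\in\overline{E_\infty}$ by Lemma 4. Corollary 9 gives $E_\infty=W$. By Fact A, for every $x\in\partial^*E\cap H$,
$$\nu_E(x)=\nu_{E/R_k}(x/R_k)\longrightarrow\nu_{\theta_Y}.$$
Thus $E$ has constant normal $\nu_{\theta_Y}$ in the convex set $H$, and the claim follows. ∎

## 4. Continuity of the normal at the obstacle

**Lemma 11 (trapping).** *Let $E_k\to W_\beta$ be an admissible sequence of minimizers.*

*(a) If $\beta<\alpha<\pi$, then $E_k\cap B_1\subset W_\alpha$ for large $k$.*

*(b) If $\theta_Y<\alpha<\beta$, then $W_\alpha\cap B_1\subset E_k$ for large $k$.*

*Proof.* Put $a=\cot\alpha$, so that $W_\alpha=H\cap\{x_N+ax_1<0\}$. The matrix $Q=\nabla^2\Psi_0(ae_1+e_N)$ is nonnegative and $Q_{11}>0$. Fix $K$ with $KQ_{11}>\operatorname{tr}Q$. For $y\in\Gamma\cap\overline{B_1}$, define on $V=B_1(y)$
$$\phi^\pm=x_N+ax_1\pm\varepsilon\big(Kx_1^2-|x''-y''|^2\big),\qquad X_k^\pm=\nabla\Psi_k(x,\nabla\phi^\pm).$$
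We fix $\varepsilon$ small and then take $k$ large. By (6), $\pm\operatorname{div}X_k^\pm\ge c\varepsilon>\Lambda_k$ in $V$, uniformly in $y$.

(a) On $\overline{W_\beta}$ we have $x_N+ax_1\le-c\rho$. For small $\varepsilon$, therefore, $\phi^+<0$ on $\overline{W_\beta}\cap\overline V\setminus\{y\}$. In particular $\phi^+\le0$ on $O\cap V$. By Lemma 4 and compactness, $\phi^+\le0$ on $\overline{E_k}\cap\partial V$ for large $k$, uniformly in $y$. So Lemma 5(a) applies.

Given $x\in E_k\cap B_1$, take $y$ to be its projection onto $\Gamma$. We obtain $x_N+ax_1\le-\varepsilon Kx_1^2<0$.

(b) On the closed sector $\overline{H\setminus W_\beta}\cup\overline D$ we have $x_N+ax_1\ge c\rho$. So $\phi^->0$ on its intersection with $\overline V\setminus\{y\}$. As before, $\phi^-\ge0$ on $D\cap V$, and on $\overline{H\setminus E_k}\cap\partial V$ for large $k$. Also $X_k^-\cdot e_1<0$ by (7), because $\alpha>\theta_Y$.

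Lemma 5(b), with the same choice of $y$, gives $x_N+ax_1\ge0$ for all $x\in(H\setminus E_k)\cap B_1$. ∎

Now let $E$ be a $\Lambda$-minimizer near $0\in\overline E\cap\Gamma$, and let $\Psi_0=\Psi(0,\cdot)$. Apply Corollary 9 to a blow-up of $E$, which lies in $W_\pi=H$. We find $\beta\in[\theta_Y,\pi]$ such that $W_\beta$ is a blow-up of $E$. Lemma 11 then gives
$$\begin{aligned}&\text{for each }\alpha\in(\beta,\pi)\text{ there is }r>0\text{ with }E\cap B_r\subset W_\alpha,\\ &\text{for each }\alpha\in(\theta_Y,\beta)\text{ there is }r>0\text{ with }W_\alpha\cap B_r\subset E.\end{aligned}\tag{8}$$
Wedges are invariant under dilations centred at any point of $\Gamma$. So (8) also controls rescalings of $E$ with moving centres, which is how we use it next.

**Proposition 12.** *Near each point of $M\setminus\Gamma$ sufficiently close to $0$, the set $M$ is a $C^{1,1/2}$ hypersurface, possibly with boundary. Moreover, $\nu_E(x)\to\nu_\beta$ as $x\to0$ in $M\setminus\Gamma$.*

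*Proof.* Let $x_k\in M\setminus\Gamma$ tend to $0$. It suffices to prove both assertions along a subsequence. Let $y_k$ be the projection of $x_k$ onto $\Gamma$, and put $r_k=|x_k-y_k|$. We may assume that
$$E_k=\frac{E-y_k}{r_k}\to F,\qquad \frac{x_k-y_k}{r_k}\to\bar x\notin\Gamma,$$
where $F$ is a global minimizer for $\Psi_0$. Since $M\subset\overline E\cap(\overline{H\setminus E}\cup\overline D)$, Lemma 4 gives
$$\bar x\in\overline F\cap\big(\overline{H\setminus F}\cup D\big).\tag{9}$$

By (8), $F\subset W_\beta$, and $F=W_\beta$ if $\beta>\theta_Y$. If $\beta=\theta_Y$, Lemma 10 applies. In all cases
$$F=H\cap\{x\cdot\nu_\beta<c\},$$
with $c\le0$, and $c=0$ if $\beta>\theta_Y$.

By (9), $\bar x\in D$ is possible only if $\beta=\pi$, and $\bar x\in O$ only if $\beta<\pi$. In every case $\bar x\cdot\nu_\beta=c$. Hence Fact A applies to $E_k$ in a small ball about $\bar x$, with $\nu=\nu_\beta$. We take $\mathcal A=\mathbb R^N$ if $\bar x\in H\cup D$, and $\mathcal A=H$ if $\bar x\in O$. This gives both assertions. ∎

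## 5. A nonlinear Signorini problem

In this section $x\in\mathbb R^n$. We write $B_r^+(x)=B_r(x)\cap\{x_1>0\}$ and $B_r'(x)=B_r(x)\cap\{x_1=0\}$.

Let $f(x,p)$ be continuous on $\overline{B_1^+}\times\mathbb R^n$, and convex and $C^2$ in $p$. Assume that $f_p$ is Lipschitz in $x$, and that $f_{pp}$ is bounded, positive definite and Lipschitz in $p$. These bounds are assumed uniform in $x$ and for $p$ in bounded sets.

For a function $v$ with flux $A$, consider the boundary conditions
$$\text{(Sig)}\quad v\ge0,\ A_1\le0,\ vA_1=0;\qquad\text{(Dir)}\quad v=0;\qquad\text{(Neu)}\quad A_1=0.$$

**Proposition 13.** *Let $v\in C^1(\overline{B_1^+})$ and $A=f_p(x,\nabla v)$. Suppose that $\operatorname{div}A=h\in L^\infty(B_1^+)$.*

*(a) If (Dir) holds on $B_1'$, then $v\in C^{1,\tau}(\overline{B_{1/2}^+})$ for all $\tau<1$.*

*(b) If (Sig) holds on $B_1'$, then $v\in C^{1,1/2}(\overline{B_{1/8}^+})$.*

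*Proof.* For $x_1\ge0$ define
$$e_w(x,r)=\min_{q\in\mathbb R^n}\Big(r^{-n}\int_{B_r^+(x)}|\nabla w-q|^2\Big)^{1/2}.$$
Put $\mu=1/2$ for (Sig), and $\mu=1$ for (Dir) and (Neu).

**Step 1: the linear problem.** Let $a$ be a constant symmetric positive definite matrix and let $b\in\mathbb R^n$. Let $w$ be a weak solution of $\operatorname{div}(a\nabla w+b)=0$ in $B_r^+(x)$, with one of the three conditions on $B_r'(x)$. We claim that
$$e_w(x,s)\le C(s/r)^\mu e_w(x,r)\qquad(0<s\le r),\tag{10}$$
where $C$ depends only on $n$ and the ellipticity of $a$.

Adding $b_1x_1/a_{11}$ to $w$ reduces to $b=0$. The linear change of variables $a^{1/2}R$, with $R$ orthogonal and chosen so that the half-space is preserved, reduces to $a=I$. If $x_1\ge cr$, interior estimates give (10). Otherwise we use a half-ball centred at the projection of $x$ onto $\{x_1=0\}$. It therefore suffices to prove
$$[\nabla w]_{C^{0,\mu}(B_{1/8}^+)}\le C\|\nabla w-q\|_{L^2(B_1^+)}\qquad\text{for all }q\in\mathbb R^n.\tag{11}$$

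Under (Neu), the functions $\partial_iw-q_i$ with $i\ge2$ extend harmonically by even reflection, and the equation controls $\partial_{11}w$. Under (Dir), $\partial_1w-q_1$ extends harmonically by even reflection, and $w=\int_0^{x_1}\partial_1w$. In both cases (11) follows, even on $B_{1/2}^+$.

Under (Sig), choose an affine function $l$ with $\|w-l\|_{L^2}\le C\|\nabla w-q\|_{L^2}$. Let $K$ be a large dimensional constant. If $\|w\|_{L^2}\le K\|w-l\|_{L^2}$, then (11) follows from Fact B. Otherwise we claim that (Dir) or (Neu) holds on $B_{1/4}'$, so that (11) follows from the previous cases.

If this failed for every $K$, there would be counterexamples $w_k$ with $\|w_k\|_{L^2}=1$ and $\|w_k-l_k\|_{L^2}\to0$. By Fact B, a subsequence converges in $C^1(\overline{B_{1/2}^+})$ to a nonzero affine function $l$ satisfying (Sig). Either $l>0$ on $B_{1/2}'$, or $l=-cx_1$ with $c>0$. So for large $k$, either $w_k>0$ on all of $B_{1/4}'$, or $\partial_1w_k<0$ on all of it. This gives (Neu) or (Dir), a contradiction.

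**Step 2: all exponents below $\mu$.** Let $x\in\overline{B_{1/2}^+}$ and $r<1/2$, and suppose that $v$ satisfies one of the three conditions on $B_r'(x)$. Let $\mathcal K$ consist of the functions in $H^1(B_r^+(x))$ that agree with $v$ on the spherical boundary. On $B_r'(x)$ we require them to be nonnegative under (Sig) and zero under (Dir). Green's formula gives
$$\int A\cdot\nabla(w-v)+h(w-v)=-\int_{B_r'(x)}A_1(w-v)\ge0\qquad(w\in\mathcal K).\tag{12}$$

Let $q$ be the mean of $\nabla v$ on $B_r^+(x)$, and put $\bar A(p)=f_p(x,q)+f_{pp}(x,q)(p-q)$. If $\omega$ is a modulus of continuity of $\nabla v$, then in $B_r^+(x)$
$$|A-\bar A(\nabla v)|\le Cr+C\omega(2r)|\nabla v-q|.$$
Let $w\in\mathcal K$ solve the linear problem with flux $\bar A$. Its variational inequality and (12) give
$$c\int|\nabla(w-v)|^2\le\int\big(A-\bar A(\nabla v)\big)\cdot\nabla(w-v)+h(w-v).$$
By the Poincaré inequality and (10),
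$$e_v(x,\kappa r)\le C\kappa^\mu e_v(x,r)+C\kappa^{-n/2}\big(\omega(2r)e_v(x,r)+r\big)\qquad(0<\kappa<1).$$

Given $\tau<\mu$, choose first $\kappa$ and then $r_\tau$ so small that
$$e_v(x,\kappa r)\le\tfrac12\kappa^\tau e_v(x,r)+C_\tau r\qquad(r\le r_\tau).$$
Iteration gives
$$e_v(x,s)\le C_\tau(s/r)^\tau\big(e_v(x,r)+r\big)\qquad(0<s\le r\le r_\tau).\tag{13}$$
By Campanato's criterion, this proves (a). Under (Sig), it gives $v\in C^{1,\tau}(\overline{B_{1/2}^+})$ for every $\tau<1/2$.

**Step 3: optimal growth.** Assume (Sig), and let
$$Z=\{x\in\overline{B_1'}:\ v(x)=A_1(x)=0\}.$$
We prove that, uniformly for $z\in Z\cap\overline{B_{1/4}}$ and small $r$,
$$\int_{B_r^+(z)}|\nabla v-\nabla v(z)|^2\le Cr^{n+1}.\tag{14}$$

Translate $z$ to $0$. Since $v\ge0=v(0)$ on the flat boundary, $q=\nabla v(0)$ is parallel to $e_1$. Put
$$u=v-q\cdot x,\qquad L(x,p)=f(x,q+p)-f(x,q)-f_p(0,q)\cdot p .$$
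Since $A_1(0)=0$, the function $u$ satisfies the same equation and (Sig), with $L$ in place of $f$. After a linear change of variables as in Step 1, we may assume that $L_{pp}(0,0)=I$.

We have $L(x,0)=0$ and $L_p(0,0)=0$. Hence, for bounded $p$,
$$|L_p(x,p)-p|\le C(|x|+|p|^2),\qquad |L(x,p)-L(y,p)|\le C|x-y||p|.\tag{15}$$
Step 2 gives $|\nabla u|\le C|x|^{2/5}$ and $|u|\le C|x|^{7/5}$. Evaluating $L$ and $L_p$ at $(x,\nabla u)$, we obtain
$$|L_p-\nabla u|\le C|x|^{4/5},\qquad \big|L-\tfrac12|\nabla u|^2\big|\le C|x|^{6/5}.\tag{16}$$

Let $S_r=\partial B_r\cap\{x_1>0\}$ and $I(r)=\int_{B_r^+}|\nabla u|^2$, and let $u_r$ be the radial derivative. Test the equation with $u$. The flat boundary term vanishes by (Sig), so (16) gives
$$I(r)=\int_{S_r}uu_r+O(r^{n+6/5}).\tag{17}$$

Next we derive a Rellich identity. By (12) and convexity, $u$ minimizes $\int L(x,\nabla u)+hu$ under the constraint $u\ge0$ on the flat boundary. Let $\xi=\chi(|x|)x$, where $\chi$ is a smooth cutoff supported in $[0,r)$. The functions $u\circ(\mathrm{id}+t\xi)^{-1}$ are competitors for small $t$ of either sign.

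Change variables in their energy. By (15), the term containing $h$ and the dependence of $L$ on $x$ contribute at most $C|t|r^{n+7/5}$. Letting $t\to0^\pm$ gives
$$\Big|\int L\operatorname{div}\xi-\nabla u\cdot(D\xi\,L_p)\Big|\le Cr^{n+7/5},$$
with $C$ independent of $\chi$. Let $\chi\to1_{[0,r)}$. Then
$$\int_{B_r^+}(nL-L_p\cdot\nabla u)-r\int_{S_r}\Big(L-u_r\,L_p\cdot\frac xr\Big)=O(r^{n+7/5}).$$
By (16), this becomes
$$rI'(r)=(n-2)I(r)+2r\int_{S_r}u_r^2+O(r^{n+6/5}).\tag{18}$$

Let a dot denote $r\,\partial_r$, and define
$$\hat u(r,\vartheta)=r^{-3/2}u(r\vartheta),\qquad m(r)=\int_{S_1}\hat u^2,\qquad \mathcal W(r)=r^{-n-1}I(r)-\tfrac32m(r).$$
Put $\varphi=r\partial_r\hat u=r^{-1/2}u_r-\frac32\hat u$. Then (17) and (18) give
$$\dot m=2\int_{S_1}\hat u\varphi=2\mathcal W+O(r^{1/5}),\qquad \dot{\mathcal W}=2\int_{S_1}\varphi^2+O(r^{1/5}).\tag{19}$$
Since Step 2 holds for every $\tau<1/2$, we also have
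$$m+|\dot m|\le C_\delta r^{-\delta}\qquad\text{for every }\delta>0.\tag{20}$$

Set $\mathcal N=\mathcal W/(1+m)$. By Cauchy–Schwarz, $\dot m^2\le4m\int_{S_1}\varphi^2$. So (19) and (20) give
$$\dot{\mathcal N}\ge\frac{2(1+m)\int_{S_1}\varphi^2-\frac12\dot m^2}{(1+m)^2}-Cr^{1/5}(1+|\dot m|)\ge-Cr^{1/10}.$$
Hence $\mathcal N+Cr^{1/10}$ is nondecreasing on a fixed interval $(0,r_1]$, for a larger $C$. Moreover,
$$r\frac{d}{dr}\log(1+m)=2\mathcal N+O(r^{1/5}).\tag{21}$$

If $\mathcal N(0^+)\in[-\infty,0)$, then (21) gives $1+m\ge cr^{-\delta}$ for some $\delta>0$. This contradicts (20). Therefore
$$-Cr^{1/10}\le\mathcal N(r)\le\mathcal N(r_1)+C\le C.$$
Integrating (21) from $r$ to $r_1$ and using the lower bound gives $m(r)\le C$. The upper bound then gives $\mathcal W\le C$. So $I(r)\le Cr^{n+1}$, which is (14).

**Step 4: conclusion.** Fix a small $r_2>0$. Let $x\in\overline{B_{1/8}^+}$ and $d=\min\{\operatorname{dist}(x,Z),r_2\}$. We show that $e_v(x,r)\le Cr^{1/2}$ for all $0<r\le r_2$.

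Suppose that $r\ge d$. If $d=r_2$, the bound is trivial. Otherwise $B_r^+(x)\subset B_{2r}^+(z)$ for a nearest point $z\in Z$, and the bound follows from (14).

Suppose that $r<d$. The connected set $B_d'(x)$ is covered by the disjoint relatively open sets $\{v>0\}$ and $\{A_1<0\}$. So either (Neu) or (Dir) holds on all of it. We may therefore use (13) with $\tau=1/2<\mu=1$, which gives
$$e_v(x,r)\le C(r/d)^{1/2}\big(e_v(x,d)+d\big)\le Cr^{1/2}.$$
Campanato's criterion now proves (b). ∎

## 6. Proofs of the main results

### Proof of Theorem 1(a) and (b)

We work in the model problem with $x_0=0$. Let $\beta$ be the angle in (8).

**Case $\beta<\pi$.** By (8), $\overline E$ misses $D$ near $0$, so $M=\overline{\partial E\cap H}$ there. By Proposition 12, for small $r$ we have $\nu_E\cdot e>0$ on $\partial^*E\cap H\cap B_r$ for all $e$ in an open cone about $e_N$. Hence $1_E$ is nonincreasing in these directions in the convex set $H\cap B_r$.

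Since $W_\beta$ is a blow-up, Lemma 4 provides a small half-cylinder about $0$, with axis $e_N$, whose bottom lies in $E$ and whose top misses $\overline E$. In this half-cylinder,
$$E=\{x_N<-v(x')\},\qquad x'=(x_1,\dots,x_n),$$
with $v$ Lipschitz. By (8), $v\ge0$ on $\{x_1=0\}$. Since $0\in\overline E$, we have $v(0)=0$.

Shrink the cylinder if necessary. Then Proposition 12 shows that the graph is $C^1$ at all its points off $\Gamma$. The same proposition, applied at each point of the graph on $\Gamma$, shows that the normal has a limit at that point. Thus $v$ is $C^1$ up to $\{x_1=0\}$.

Put $f(x',p)=\Psi\big((x',-v(x')),(p,1)\big)$ and $A=f_p(x',\nabla v)$. This $f$ satisfies the hypotheses of Section 5. Let $\varphi$ be Lipschitz and vanish near the spherical boundary, with $v+t\varphi\ge0$ on $\{x_1=0\}$ for small $t>0$. Compare $E$ with $\{x_N<-v-t\varphi\}$. Since $\Psi$ is Lipschitz in $x$, we obtain
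$$\int A\cdot\nabla\varphi\ge-C\int|\varphi|.\tag{22}$$

Interior test functions show that $\operatorname{div}A\in L^\infty$. Next take $\varphi=\chi(x'')(1-x_1/\delta)^+$ and let $\delta\to0$. This gives $A_1\le0$ on $\{x_1=0\}$, with equality where $v>0$. So (Sig) holds. After rescaling, Proposition 13(b) gives $v\in C^{1,1/2}$ near $0$. Since $A_1=\nabla\Psi(x,\nu_E)\cdot e_1$, part (a) follows.

If the inequality is strict at $0$, then $A_1<0$ near $0$. Hence $v=0$ on the flat boundary near $0$, and Proposition 13(a) gives part (b).

**Case $\beta=\pi$.** By Proposition 12, $\nu_E$ is close to $-e_1$ a.e. on $\partial^*E$ near $0$. This includes the wet region, where $\nu_E=-e_1$. The same monotonicity argument, now in a full ball, gives
$$E=\{x_1>w(x_2,\dots,x_N)\}$$
near $0$, with $w\ge0$ Lipschitz. By the second line of (8), $w=0$ on $\{x_N\le0\}$. So $M$ is the graph of $w$ over $\{x_N\ge0\}$, and $\partial M=\Gamma$ near $0$.

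As before, $w$ is $C^1$ on a closed half-ball in $\{x_N\ge0\}$. The restriction $F\subset H$ can be dropped away from $\overline O$. Hence (22) holds for all test functions supported in $\{x_N>0\}$, now with $f(y,p)=\Psi((w(y),y),(-1,p))$. Proposition 13(a) gives $w\in C^{1,\tau}$ on a smaller half-ball for all $\tau<1$. By (7) and continuity, the inequality in (a) is strict near $0$. ∎

### Proof of Theorem 1(c)

Flatten the wall and place the given point at $0$. By Section 2, $E$ minimizes $\Phi$ near $0$ among all sets, up to a volume error. The proof of Lemma 4, with $O=\emptyset$, gives a blow-up $F\subset H$ with $0\in\overline F$ that minimizes $\Phi_0=\Phi(0,\cdot)$ among all sets. By Fact A, it suffices to show that $F=H$.

Introduce the auxiliary half-plane $O$ of (1). For $G\subset H$, the corresponding energy is
$$J(G;V)=\Phi_0(G;V)-\Phi_0(-e_1)\,\mathcal H^n(\partial^*G\cap O\cap V).$$
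Passing to a subset can only decrease the wet area. Hence each translate $F+te_N$ is a global subminimizer of $J$.

For $t>0$, the closure of $F+te_N$ meets $P_\pi$, so by Lemma 6 it contains $P_\pi$. Letting $t\to\infty$ and using (∗), we find that $F$ wets almost all of $\partial H$. No competitor has a larger wet area, so $F$ is a global minimizer of $J$. Lemma 8 gives $F=W_\pi=H$. ∎

### Proof of Corollary 3

Theorem 1 gives $\Sigma\cap\partial\Omega\subset O$. Near a point of $O$, the reduction of Section 2 gives an almost-minimizer with free boundary and no obstacle. Its singular set on the wall has zero $\mathcal H^{N-3}$ measure by [DM2, Theorem 1.5].

Now let $\Phi=|\nu|$. The interior singular set is empty for $N\le7$ and has dimension at most $N-8$ otherwise [Ma, Chapter 28]. For exact capillary minimizers, the singular set on the wall is empty for $N\le4$ and has dimension at most $N-5$ otherwise [CEL, Theorem 1.1].

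This bound transfers to (2) by Federer's blow-up argument. Suppose that $\mathcal H^s(\Sigma\cap O)>0$ for some $s\ge0$. Blow up at a point of positive upper $\mathcal H^s_\infty$ density, along scales realizing that density. The limit is an exact capillary minimizer in a half-space, with constant $\sigma$. By ε-regularity, limits of singular points are singular. So the singular set of the limit on the wall has positive $\mathcal H^s$ measure, and $s\le N-5$. ∎

### Proof of Theorem 2

First let $N=3$. Choose $\psi_0\in\mathbb R$ with $\tanh\psi_0=-\sigma$. For $\zeta=s+it$ with $t\ge0$, put
$$\psi(\zeta)=\psi_0-\sqrt\zeta=a+ib,\qquad Y(\zeta)=\operatorname{Re}\int_0^\zeta(-i,\ \cosh\psi,\ i\sinh\psi)\,d\zeta,$$
using the principal square root. The squares of the three components of the integrand sum to zero. So $Y$ is conformal and harmonic, and it is $C^1$ up to $t=0$. We have $Y_1=t$ and
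$$Y_s=(0,\ \cosh a\cos b,\ -\cosh a\sin b),\qquad Y_t=(1,\ -\sinh a\sin b,\ -\sinh a\cos b).$$
Near $0$, the image is therefore a minimal graph $x_3=-v(x_1,x_2)$ over $\{x_1\ge0\}$. Its upward unit normal is
$$\nu=\frac{(\sinh a,\ \sin b,\ \cos b)}{\cosh a}.$$

On $t=0$, the coordinate $x_2$ has the sign of $s$, and there are two regimes.

- For $s>0$ we have $b=0$ and $a<\psi_0$. So $v=0$ and $\nu_1+\sigma<0$.
- For $s<0$ we have $a=\psi_0$ and $b=-\sqrt{|s|}$. So $\nu_1+\sigma=0$, and $v(0,x_2)=(c+o(1))|x_2|^{3/2}$ with $c>0$.

In particular, the contact line is not $C^{1,\tau}$ at $0$ for any $\tau>1/2$.

Let $E=H\cap\{x_3<-v\}$ near $0$. Its wet region lies in $\overline O$. Extend $\nu$ independently of $x_3$. The result is a divergence-free unit field, continuous up to $\partial H$. For a constrained competitor $F$, the divergence theorem gives
$$\mathcal F(F)-\mathcal F(E)\ge\int_O(\nu_1+\sigma)\big(1_{\partial^*F}-1_{\partial^*E}\big)\,d\mathcal H^2.$$
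The integrand vanishes for $x_2<0$. For $x_2>0$ both factors are nonpositive, because $E$ wets all of $O\cap\{x_2>0\}$ near $0$. Hence $E$ is a constrained minimizer with $\Lambda=0$.

For $N>3$, take the product with $\mathbb R^{N-3}$ in the directions of $\Gamma$ and use the same vector field. ∎
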